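\documentclass[letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{obs}[lemma]{Observation}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\db}{\mathrm{db}}
\newcommand{\eps}{\varepsilon}
\newcommand{\greedy}{\mathsf{greedy}}

\title{Degrees and Network Design: Simpler Proofs via Slots and Recursive Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinitz, Kortsarz and Li proved two bicriteria results on degrees in network
design: a constant approximation for Survivable Network Design with a bound on
the $\ell_p$-norm of the degrees, and an $(O(\log^2 n),O(\log^2 n))$
approximation for Group Steiner Tree with Degree Bounds on graphs of bounded
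treewidth. We give short proofs of both. The first follows, with the same
constants, from a reduction to the classical problem with degree bounds equal
to one. It needs no convex program and no new rounding algorithm. For the
second, we replace the linear program, its randomized rounding and the
concentration analysis by a recursive greedy algorithm that is analyzed in a
single induction. This algorithm is deterministic.
\end{abstract}

\section{Introduction}

A good network should be cheap, and it should not overload any of its nodes.
When the load limits are individual degree bounds and the connectivity
requirements are between pairs of vertices, iterative rounding achieves both
goals up to small losses~\cite{LNSS,SL}. Dinitz, Kortsarz and Li~\cite{DKL}
went beyond this setting in two directions, with one main theorem for each. In
this paper we reprove both theorems by simpler means.

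\subparagraph{$\ell_p$-Objective.}
The first direction replaces the individual bounds by one bound on the
$\ell_p$-norm of the degree vector. The proof in~\cite{DKL} solves a convex
program whose norm constraint is modified at fractional degrees below one. It
then runs a randomized form of iterative rounding, follows an auxiliary
martingale, and bounds the $p$-th moment of each degree by a case analysis.

\subparagraph{Group Steiner Tree with Degree Bounds.}
The second direction keeps the individual bounds, but asks the network to reach
some vertex in each of several groups. For bounded treewidth, the proof
in~\cite{DKL} encodes connectivity above and below each bag in labels, unfolds
all labelings into a large tree, and rounds a linear program on that tree. One
induction bounds the probability of reaching a group, and two more bound
exponential moments of the cost and the degrees.

\subsection{Our Results and Techniques}

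An instance of \textsc{$\ell_p$-Survivable Network Design} consists of a graph
$G=(V,E)$, costs $c\in\mathbb R_{\ge0}^E$, integer requirements $r_{uv}\ge0$,
and numbers $p\ge1$ and $A$. A subgraph $H$ is valid if it has $r_{uv}$
edge-disjoint $u$--$v$ paths for all $u\ne v$, and $\|d_H\|_p\le A$. We assume
that a valid subgraph exists and write $\opt$ for the least cost of one.

\begin{theorem}[\cite{DKL}]\label{thm:lp}
A randomized polynomial-time algorithm finds a subgraph $H$ that meets all
connection requirements and satisfies
\[
\E[c(H)]\le 2\cdot\opt,\qquad \E\big[\|d_H\|_p\big]\le 2^{1/p}5^{1-1/p}A .
\]
When $r\equiv1$, the two bounds improve to $\opt$ and $2^{1-1/p}A$.
\end{theorem}

We prove this in Section~\ref{sec:lp}. Each vertex gets a row of \emph{slots}.
A slot has room for one edge, and the $i$-th slot has price $i^p-(i-1)^p$. The
norm constraint thus becomes a linear budget. The algorithm of Lau, Naor,
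Salavatipour and Singh~\cite{LNSS}, on whose extreme point lemma~\cite{DKL}
also relies, doubles the price and puts at most five edges in a slot. This
accounts for both constants. The only randomness is one choice between two
solutions.

\medskip
In \textsc{Group Steiner Tree with Degree Bounds} we have an $n$-vertex graph
$G=(V,E)$ of treewidth $\tw$, costs $c\in\mathbb R_{\ge0}^E$, a root $r$,
groups $S_1,\dots,S_k\subseteq V$, and positive integers $\db_v$. A subgraph $H$
is valid if it connects $r$ to a vertex of every group and $d_H(v)\le\db_v$ for
all $v$. Again we assume feasibility and write $\opt$ for the least cost.
In~\cite{DKL} the groups are taken to be disjoint, so that $k\le n$. We only
assume $k\le n^{O(1)}$.

\begin{theorem}[\cite{DKL}, with a randomized algorithm]\label{thm:gst}
A deterministic $n^{O(\tw\log\tw)}$-time algorithm finds a tree $H$ that
connects $r$ to every group, has cost $O(\log^2n)\cdot\opt$, and has
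$d_H(v)\le O(\log^2n)\cdot\db_v$ for all $v$.
\end{theorem}

The algorithm, given in Section~\ref{sec:cover}, recurses on a shallow
decomposition tree. It solves the left subtree first, and then solves the right
subtree given what was bought on the left. Each choice minimizes a potential
that combines the number of missed groups with an exponential penalty on cost
and degrees. The key point is to let the two coefficients of the potential
depend on the height. Their change from one level to the next pays for the harm
that the left choice does to the right one. Section~\ref{sec:reduction} applies
this algorithm using the textbook states of the Steiner tree dynamic program.
The only outside fact used for Theorem~\ref{thm:gst} is that shallow tree
decompositions can be computed.

\subsection{Other Related Work}

Iterative rounding is due to Jain~\cite{Jain}. Modeling a convex cost by unit
slots of increasing price is standard for flows and semi-matchings
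(see~\cite{HLLT}). Bisecting on a Lagrange multiplier and mixing two solutions
is also standard (see~\cite{JV}). Section~\ref{sec:lp} combines these known
devices.

Degree-bounded Group Steiner Tree was studied in~\cite{KN,GKL}, building on the
LP rounding of~\cite{GKR}. Shallow tree decompositions were used for Group
Steiner Tree without degree bounds in~\cite{CDLV}. After~\cite{DKL}, the tree
labeling method was applied to directed Steiner trees by Hathcock, Kortsarz and
Ravi~\cite{HKR}, and extended to general dynamic programs by Bamas, Li and
Rohwedder~\cite{BLR}. Both retain LP rounding.

Our left-then-right recursion is the recursive greedy method of Chekuri and
P\'al~\cite{CP}. Ishihata, Maehara and Rigaux~\cite{IMR} used it for submodular
maximization on graphs of bounded treewidth, and Chekuri, Even and
Kortsarz~\cite{CEK} gave a related greedy algorithm for Group Steiner Tree on
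trees. Exponential penalties for packing constraints are
classical~\cite{Young,AG}, and varying the weight of a submodular gain against a
cost recalls the distorted greedy method~\cite{HFWK}. What we add is a potential
that carries many packing constraints through the recursion, with no guessing
of how their budgets are split.

\subsection{Notation}

We identify a subgraph with its edge set. We write $d_H(v)$ for the degree of
$v$ in $H$, and $d_H$ for the vector of degrees. For a vector $z$ indexed by
edges, $z(F)=\sum_{e\in F}z_e$. In running times we take $\tw\ge2$.

\section{\texorpdfstring{$\ell_p$}{Lp}-Survivable Network Design}\label{sec:lp}

In this section we prove Theorem~\ref{thm:lp}. We treat the costs, $A^p$ and the
powers $i^p$ ($i\le|E|$) as rationals supplied with the input.\footnote{Exact
computation with these powers is also implicit in~\cite{DKL}. For irrational
values, rounding to $L$ binary places costs a factor $1+O(2^{-L})$ in the norm.
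For $p>1$ this is absorbed by the improvement from $5$ to $4$ in
Section~\ref{sec:lp-analysis}.} We use the classical $(2,2b+3)$-approximation
for degree-bounded network design, with $b=1$.

\begin{theorem}[\cite{LNSS}]\label{thm:lnss}
Consider a graph with disjoint edge sets $K$ and $E'$, connection requirements,
nonnegative weights on $E'$, and a vertex set $W$. Call $J\subseteq E'$
\emph{feasible} if $K\cup J$ meets the requirements. Suppose some feasible $J^*$
has $d_{J^*}(s)\le1$ for all $s\in W$. Then a polynomial-time algorithm finds a
feasible $J$ that has at most twice the weight of $J^*$, and has $d_J(s)\le5$
for all $s\in W$.
\end{theorem}

To see that the free edges $K$ are allowed, recall that the algorithm works on
the residual cut LP left by the edges bought so far. We simply start it with $K$
bought. At an optimal extreme point it applies the first available of three
rules: delete an edge of value $0$; buy an edge of value at least $1/2$ and
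lower the bounds of its ends by $1/2$; or drop the bound of a vertex with at
most four undecided edges. The extreme point lemma of~\cite{LNSS} says that some
rule is available. A vertex with initial bound $1$ therefore receives at most
$\max\{2,1+4\}$ edges.

\subsection{The Slot Graph}

Give each $v\in V$ the \emph{slots} $(v,1),\dots,(v,d_G(v))$, and a \emph{port}
$(v,e)$ for every edge $e$ at $v$. The slot graph has as its vertices $V$, the
slots and the ports. It has three kinds of edges.
\begin{itemize}[itemsep=0pt]
\item A \emph{free edge} joins $v$ to each of its slots. These edges form $K$.
\item A \emph{link} joins each slot $(v,i)$ to each port $(v,e)$. It has cost
$0$ and price $\pi_i=i^p-(i-1)^p$.
\item A \emph{main edge} joins the two ports of each $e\in E$. It has cost $c_e$
and price $0$.
\end{itemize}
The links and main edges form $E'$, and the slots form $W$. The requirements are
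the original ones, between vertices of $V$. We write $c(J)$ and $\pi(J)$ for the
cost and price of $J\subseteq E'$.

\begin{obs}\label{obs:price}
Suppose that the slots of a vertex are used at least $d$ times in total, each at
most $\beta$ times, where one use of slot $i$ has price $\pi_i$. Then the total
price is at least $d^p/\beta^{p-1}$.
\end{obs}
\begin{proof}
Since $0\le\pi_1\le\pi_2\le\cdots$, it is cheapest to fill the slots in order.
Write $d=\beta q+\rho$ with $0\le\rho<\beta$. The price is then
$\beta q^p+\rho\,\pi_{q+1}=(\beta-\rho)q^p+\rho(q+1)^p\ge\beta(d/\beta)^p$, by
convexity.
\end{proof}

\begin{lemma}\label{lem:slots}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Some feasible $J^*$ has at most one link at each slot, $c(J^*)=\opt$ and
$\pi(J^*)\le A^p$.
\item A feasible $J$ with at most $\beta$ links at each slot yields a subgraph
$H$ of $G$ that meets the requirements, with $c(H)\le c(J)$ and
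$\|d_H\|_p^p\le\beta^{p-1}\pi(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take the main edges of an optimum $H^*$. At each $v$, match their ports to
the first $d_{H^*}(v)$ slots. Then $K\cup J^*$ contains a subdivision of $H^*$,
and the prices at $v$ telescope to $d_{H^*}(v)^p$.

(b) Put $e$ in $H$ if $J$ contains its main edge and a link at each of its two
ports. Any other main edge of $J$ ends in a port of degree one, so it lies on no
path between vertices of $V$. Contracting the slots and ports of each $v$ into
$v$ therefore turns edge-disjoint paths of $K\cup J$ between vertices of $V$
into edge-disjoint walks of $H$. Finally, $J$ has at least $d_H(v)$ links at the
slots of $v$. Apply Observation~\ref{obs:price} and sum over $v$.
\end{proof}

\subsection{Analysis of the Reduction}\label{sec:lp-analysis}

Theorem~\ref{thm:lnss} handles one weight function, and we have two. The usual
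Lagrangian argument bridges the gap.

\begin{lemma}\label{lem:mix}
Let $c(\cdot)$, $\pi(\cdot)$, $C$ and $Z$ take integer values in $[0,M]$, where
$M\ge2$ and $Z$ are known. Suppose that for each rational $\lambda\ge0$ we can
compute a solution $J_\lambda$ with
\begin{equation}\label{eq:lag}
c(J_\lambda)+\lambda\pi(J_\lambda)\le C+\lambda Z .
\end{equation}
Then $O(\log M)$ such computations give a random solution $J$ with
$\E[c(J)]\le C$ and $\E[\pi(J)]\le Z$.
\end{lemma}
\begin{proof}
If $\pi(J_0)\le Z$, output $J_0$. Otherwise note that $\pi(J_{M+1})\le Z$, by
\eqref{eq:lag} and integrality. Bisection finds $\lambda<\mu<\lambda+M^{-2}$
with $\pi(J_\lambda)>Z\ge\pi(J_\mu)$. Output $J_\lambda$ with probability
$q=(Z-\pi(J_\mu))/(\pi(J_\lambda)-\pi(J_\mu))$, and $J_\mu$ otherwise. Then
$\E[\pi(J)]=Z$, and averaging \eqref{eq:lag} gives
\[
\E[c(J)]\le C+(\mu-\lambda)(1-q)\big(Z-\pi(J_\mu)\big)<C+1/M .
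\]
The left side is a fraction with denominator at most $M$, so it is at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Run Theorem~\ref{thm:lnss} on the slot graph with weights $c+\lambda\pi$. By
Lemma~\ref{lem:slots}(a), the result satisfies \eqref{eq:lag} with
$C=2\cdot\opt$ and $Z=2A^p$. After clearing denominators, Lemma~\ref{lem:mix}
gives a random feasible $J$ with at most five links per slot,
$\E[c(J)]\le2\cdot\opt$ and $\E[\pi(J)]\le2A^p$. Let $H$ be given by
Lemma~\ref{lem:slots}(b). Then $\E[c(H)]\le2\cdot\opt$, and by Jensen's
inequality
\[
\E\big[\|d_H\|_p\big]\le\big(5^{p-1}\E[\pi(J)]\big)^{1/p}\le2^{1/p}5^{1-1/p}A .
\]

When $r\equiv1$, some optimum is a spanning tree, and we need no ports. Replace
each edge $e=uv$ by parallel copies, one for every pair of slots $(u,i),(v,j)$.
This copy uses those two slots and has cost $c_e$ and price $\pi_i+\pi_j$. As
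before, the optimum gives a spanning tree of cost $\opt$ and price at most $A^p$
that uses each slot at most once. Now we use a theorem of Kir\'aly, Lau and
Singh~\cite{KLS}. Given a weighted matroid and upper bounds on some subsets,
with each element in at most two subsets, it finds a basis that exceeds each
bound by at most one and is no heavier than any basis obeying the bounds. For
the graphic matroid and the slots, this gives \eqref{eq:lag} with $C=\opt$ and
$Z=A^p$, using each slot at most twice. Lemma~\ref{lem:mix},
Observation~\ref{obs:price} with $\beta=2$, and Jensen's inequality finish the
proof.
\end{proof}

Using the $(2,2b+2)$-approximation of Louis and Vishnoi~\cite{LV} in place of
Theorem~\ref{thm:lnss} replaces $5$ by $4$ throughout.

\section{A Tree Covering Problem}\label{sec:cover}

We now turn to the problem behind Theorem~\ref{thm:gst}. The elements of a set
$E$ are the leaves of a rooted full binary tree $\mathbf T$ of height $D$. Let
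$E_b$ be the set of leaves below node $b$. The input also includes the
following.
\begin{itemize}
\item \textbf{(types)} At each node $b$, every $F\subseteq E_b$ has an
efficiently computable \emph{type}, one of at most $\Delta$ possibilities. If
$b$ has children $b',b''$, then the type of $F$ at $b$ is determined by the
types of $F\cap E_{b'}$ at $b'$ and $F\cap E_{b''}$ at $b''$. One type at the
root is designated, and sets of that type are called \emph{good}.
\item \textbf{(groups)} There are $k\ge1$ sets $R_1,\dots,R_k\subseteq E$.
\item \textbf{(loads)} There are $m\ge1$ vectors $a^1,\dots,a^m\in[0,1]^E$.
\end{itemize}
The instance is \emph{feasible} if some good set $H^*$ meets every group and has
$a^i(H^*)\le1$ for all $i$.

\begin{theorem}\label{thm:cover}
Given a feasible instance, a deterministic algorithm finds a union $J$ of good
sets that meets every group and has $a^i(J)\le(4D+4)(2+\ln(mk^2))$ for all $i$.
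Its running time is $(\Delta+1)^{D+3}$ times a polynomial.
\end{theorem}

\subsection{The Recursive Greedy Algorithm}

Set $\eps=1/(2D+2)$. For $J\subseteq E$, let $U(J)$ be the number of groups that
$J$ misses, and let
\[
w_i(J)=\prod_{e\in J}(1+\eps a^i_e),\qquad \Phi(J)=\sum_{i=1}^m w_i(J).
\]
Given a parameter $\lambda>0$, define
\[
P_h(J)=(1-h\eps)\,\Phi(J)+(h+1)\lambda\,U(J),\qquad
Q(J)=\eps\,\Phi(J)-\lambda\,U(J).
\]
Note that $P_h=P_{h-1}-Q$, and that adding elements to $J$ never decreases $Q$.

The following procedure takes a node $b$ of height $h$ and the set $J$ of
elements bought so far. It returns a list of at most $\Delta$ subsets of $E_b$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
$\greedy(b,J)$
\begin{enumerate}[itemsep=0pt,topsep=2pt]
\item If $b$ is a leaf $e$, the \emph{candidates} are $\emptyset$ and $\{e\}$.
\item If $b$ has children $b',b''$, the candidates are the sets $F'\cup F''$
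with $F'\in\greedy(b',J)$ and $F''\in\greedy(b'',J\cup F')$.
\item For each type that occurs among the candidates, return one candidate $F$
of that type that minimizes $P_h(J\cup F)$.
\end{enumerate}
\end{minipage}}
\end{center}

The main algorithm starts with $J=\emptyset$ and works in rounds until $U(J)=0$.
In each round it sets $\lambda=2\eps\Phi(J)/U(J)$, calls
$\greedy(\mathrm{root},J)$, and adds the good set in the returned list to $J$.

\subsection{Analysis of One Round}

Fix $\lambda$, a set $H^*$ that witnesses feasibility, and an element
$e_t\in H^*\cap R_t$ for each $t$. For $F\subseteq H^*$ define the benchmark
\[
B(J,F)=\eps\sum_{i}w_i(J)\,a^i(F)\;-\;
\lambda\,\big|\{t: J\cap R_t=\emptyset,\ e_t\in F\}\big| .
\]
It is additive over disjoint sets $F$.

\begin{obs}\label{obs:B}
Let $F\subseteq H^*$ and $J\subseteq J'\subseteq E$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $|F|\le1$, then $P_0(J\cup F)-P_0(J)\le B(J,F)$.
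\item $B(J',F)-B(J,F)\le Q(J')-Q(J)$.
\item $B(J,H^*)\le Q(J)$.
\end{enumerate}
\end{obs}
\begin{proof}
Adding one element $e$ to $J$ raises $w_i$ by at most $\eps a^i_ew_i(J)$, and
covers every missed group with $e_t=e$. This gives (a). For (b), each $w_i$ is
nondecreasing and $a^i(F)\le1$, so the first term of $B$ grows by at most
$\eps(\Phi(J')-\Phi(J))$. The count in the second term drops by at most
$U(J)-U(J')$. For (c), we have $a^i(H^*)\le1$, and the count equals $U(J)$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $b$ have height $h$, and let $H_b=H^*\cap E_b$. For every $J\subseteq E$,
the list $\greedy(b,J)$ contains a set $F$ that has the same type as $H_b$ and
satisfies
\[
P_h(J\cup F)-P_h(J)\le B(J,H_b).
\]
\end{lemma}
\begin{proof}
We use induction on $h$. By Step~3, it is enough to find a \emph{candidate} with
these two properties. At a leaf, $H_b$ itself is one, by
Observation~\ref{obs:B}(a).

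Let $b$ have children $b',b''$. Take $F'\in\greedy(b',J)$ from the induction
hypothesis and put $J'=J\cup F'$. Then take $F''\in\greedy(b'',J')$ from the
induction hypothesis and put $J''=J'\cup F''$. The candidate $F'\cup F''$ has
the type of $H_b$. Since $Q$ is nondecreasing, increments of $P_h$ can only
shrink as $h$ grows, so we may use the hypothesis with $P_{h-1}$ at both
children:
\begin{align*}
P_{h-1}(J')-P_{h-1}(J)&\le B(J,H_{b'}),\\
P_{h-1}(J'')-P_{h-1}(J')&\le B(J',H_{b''})\le B(J,H_{b''})+Q(J'')-Q(J).
\end{align*}
The last step uses Observation~\ref{obs:B}(b) and $Q(J')\le Q(J'')$. Adding the
two lines and using $P_h=P_{h-1}-Q$ gives $P_h(J'')-P_h(J)\le B(J,H_b)$.
\end{proof}

\subsection{Bound on the Loads}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Lemma~\ref{lem:main}, the list at the root always contains a good set.
Consider a round that takes $J$ to $J'$, and let $g=1-U(J')/U(J)$ be the
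fraction of missed groups that it covers. The lemma, Observation~\ref{obs:B}(c)
and the choice of $\lambda$ give
\[
(1-D\eps)\big(\Phi(J')-\Phi(J)\big)-g\,\Phi(J)
=P_D(J')-P_D(J)\le Q(J)=-\eps\,\Phi(J).
\]
As $\Phi(J')\ge\Phi(J)$ and $1-D\eps\ge1/2$, we conclude that
\[
g\ge\eps\qquad\text{and}\qquad\Phi(J')\le(1+2g)\,\Phi(J).
\]
So every round covers a new group, and there are at most $k$ rounds. Since
$g\le\sum_{u=U(J')+1}^{U(J)}1/u$, the values of $g$ over all rounds sum to at
most $1+\ln k$. We start with $\Phi(\emptyset)=m$, and
$(1+\eps)^a\le1+\eps a$ for $a\in[0,1]$. Hence the final $J$ satisfies
\[
(1+\eps)^{a^i(J)}\le w_i(J)\le\Phi(J)\le m\exp(2+2\ln k).
\]
The load bound follows from $\ln(1+\eps)\ge\eps/2$.

Each call makes at most $\Delta+1$ recursive calls and examines at most
$\max\{2,\Delta^2\}$ candidates. The recursion has depth $D$, and all numbers
are rationals of polynomial length. This gives the running time.
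\end{proof}

\section{Reduction of Degree-Bounded Group Steiner Tree to Tree Covering}
\label{sec:reduction}

It remains to deduce Theorem~\ref{thm:gst}. Discard the groups that contain $r$;
we may assume that some group remains. Fix an optimum $H^*$ that is a tree
containing $r$. We may assume that $G$ is simple.

Suppose for now that we know a number $C$ with $\opt\le C\le2\cdot\opt$, and
delete all edges of cost greater than $C$.

\subparagraph{Construction of the Tree.}
In time $n^{O(\tw)}$ one can compute a rooted binary tree decomposition of $G$
with depth $O(\log n)$ and bags of size $O(\tw)$~\cite{ACP,Bod}. Assign each edge
to a bag containing both its ends. Hang the edges assigned to a bag below it, as
the leaves of a balanced binary tree whose nodes carry copies of that bag. Split
each node with three children into two copies, delete subtrees that hold no
edge, and suppress nodes with one child. We get a full binary tree $\mathbf T$
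of height $D=O(\log n)$ whose leaves are the edges of $G$.

Let $X_b$ consist of $r$ and the vertices incident to both $E_b$ and
$E\setminus E_b$. The latter all lie in the bag of $b$, so $|X_b|=O(\tw)$. At the
root, $X_b=\{r\}$.

\subparagraph{Construction of Types.}
View $F\subseteq E_b$ as a graph without isolated vertices. Its type at $b$ is
the family
\[
\{\,Y\cap X_b : Y\text{ is the vertex set of a component of }F\,\}.
\]
This is a family of disjoint subsets of $X_b$, possibly including $\emptyset$,
so $\Delta=2^{O(\tw\log\tw)}$. The designated type at the root is $\{\{r\}\}$.
Thus a set is good exactly when it is connected and touches $r$.

\begin{claim}
Let $b$ have children $b',b''$. The types of $F'\subseteq E_{b'}$ and
$F''\subseteq E_{b''}$ determine the type of $F'\cup F''$ at $b$.
\end{claim}
\begin{proof}
The components of $F'\cup F''$ arise by merging components of $F'$ and $F''$
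that share a vertex. Every shared vertex lies in $X_{b'}\cap X_{b''}$, so the two
types show which merges occur. Every vertex of $F'$ in $X_b$ lies in $X_{b'}$,
and likewise for $F''$. So the two types also show how each resulting component
meets $X_b$.
\end{proof}

\subparagraph{Construction of Groups and Loads.}
Let $R_t$ be the set of edges with an end in $S_t$. There are $m=n+1$ loads. The
cost load is $a^0_e=c_e/C$, or $0$ if $C=0$. For each vertex $v$, the degree
load is $a^v_e=1/\db_v$ if $e$ is incident to $v$, and $0$ otherwise. All entries
lie in $[0,1]$, and $H^*$ shows that the instance is feasible.

\subparagraph{Wrapping Up.}
Theorem~\ref{thm:cover} returns a union $J$ of connected subgraphs containing
$r$, and $J$ touches every $S_t$. All its loads are
$O(\log n\log(nk))=O(\log^2n)$. So a spanning tree of $J$ has the cost and
degrees claimed in Theorem~\ref{thm:gst}. The running time is
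$(\Delta+1)^{O(\log n)}\cdot n^{O(\tw)}=n^{O(\tw\log\tw)}$.

Finally, we try every $C=2^jc_e$ with $e\in E$ and
$0\le j\le\lceil\log_2n\rceil$. The most expensive edge $e$ of $H^*$ has
$c_e\le\opt\le nc_e$, so one of these values is correct. We abandon a run if
some round finds no good set or covers no new group, or if the result exceeds
the load bound of Theorem~\ref{thm:cover}. The correct run is not abandoned, and
we output the cheapest surviving result. This proves Theorem~\ref{thm:gst}.
\qed

\end{document}
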